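\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bA}{\mathbf A}
\newcommand{\bC}{\mathbf C}
\newcommand{\bN}{\mathbf N}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\Log}{\mathsf{Log}}
\newcommand{\Orb}{\mathsf{Orb}}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ord}{ord}

\newtheorem{maintheorem}{Theorem}[section]
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainlemma}{Lemma}
\renewcommand{\themainlemma}{\Alph{mainlemma}}
\newtheorem{applemma}{Lemma}[section]
\theoremstyle{definition}
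\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate]{label=(\roman*)}

\begin{document}

\title[Undecidability in Gromov--Witten theory]{Undecidability in the Gromov--Witten theory of normal crossings pairs and of degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a smooth projective rational variety with a simple normal crossings divisor for which no algorithm can decide, given three contact orders, whether the associated genus zero Gromov--Witten series vanishes. This holds in the logarithmic theory and in the orbifold theory of root stacks. For a degeneration of the same variety, no algorithm can decide which tropical curves contribute to the decomposition formula. The proof realizes the solutions of an arbitrary Diophantine equation as the terms of a three-point function.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
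\tableofcontents

\section{Introduction}

A degeneration formula trades a count of curves on a smooth variety for counts of curves with prescribed tangency on simpler ones. In any one degree the formula is a finite sum. To use it in all degrees at once, however, one has to know which tangency conditions can contribute.

The foundations for such formulas are now in place. For a smooth divisor, the algebraic theory is due to J.~Li \cite{Li1,Li2}. Abramovich, Marcus and Wise \cite{AMW} proved that it agrees with the theories of Abramovich--Fantechi \cite{AF} and Kim \cite{Kim}, and with the logarithmic theory of Chen, Abramovich--Chen and Gross--Siebert \cite{Chen,AC,GS}. The last of these also applies to normal crossings divisors, as does the approach through root stacks begun by Cadman \cite{Cadman,TY}. In a normal crossings degeneration the virtual class is a sum over rigid tropical curves \cite{ACGS}, and each term splits into contributions of vertices \cite{Ran,MR1}. Maulik and Ranganathan \cite{MR2} have shown that the logarithmic invariants of a pair are determined by the absolute invariants of its strata.

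One might therefore hope to describe the tangency conditions that contribute, at least when the strata are simple. For a toric variety with its toric boundary there is such a description: rational curves with given contact orders exist exactly when the contact orders satisfy a linear balancing condition. This is the starting point of the tropical correspondence theorems \cite{NS}. We show that no effective description exists in general, even for a fixed pair with rational strata and for curves with three marked points.

\begin{maintheorem}\label{thm:main}
Let $R\subset\bN$ be a recursively enumerable set. There are a smooth projective variety $X$, a simple normal crossings divisor $D\subset X$, and a logarithmically smooth degeneration $W\to\bA^1$ of $X$, together with explicit contact data $\Gamma_k$ for three-pointed rational curves and explicit rigid tropical curves $\tau_k$, such that the following are equivalent for every $k\in\bN$:
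\begin{enumerate}
\item $k\in R$;
\item some map $\bP^1\to X$, with image not contained in $D$, has contact datum $\Gamma_k$;
\item some genus zero logarithmic Gromov--Witten invariant of $(X,D)$ with contact datum $\Gamma_k$ is nonzero;
\item some genus zero orbifold Gromov--Witten invariant of $(X,D)$ with contact datum $\Gamma_k$ is nonzero;
\item $\tau_k$ contributes to the decomposition formula for $W$ in some degree.
\end{enumerate}
The variety $X$ and all strata of $D$ are rational, and $\Gamma_k$ is an affine linear function of $k$.
\end{maintheorem}

\begin{maincorollary}\label{cor:main}
There is a single pair $(X,D)$, with a single degeneration $W$, for which each of the conditions {\rm(ii)--(v)} is undecidable as a function of $k$. For this pair, the least degree of a nonzero invariant in {\rm(iii)}, when there is one, is not bounded by any computable function of $k$.
\end{maincorollary}

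The terms used here are defined below, where Theorems~\ref{thm:pairs} and~\ref{thm:deg} give sharper statements. The first of them computes the invariants exactly. It also yields a Gromov--Witten series that satisfies no algebraic differential equation (Corollary~\ref{cor:ade}).

Hilbert's tenth problem has been carried into algebraic geometry before; see \cite{Poonen} for a survey. Denef \cite{Denef} encoded the integers by Pell equations and by endomorphisms of an elliptic curve, and we borrow the second idea. His work underlies the undecidability of the existence of affine lines on affine varieties \cite{KBC,Kollar}. There the contact orders at infinity are among the unknowns, and no virtual count is involved. Indeed, if $D$ supports an ample divisor then fixing the contact orders bounds the degree. In Gromov--Witten theory, the complexity of the vanishing problem has been studied for flag varieties \cite{PRX}, where it is decidable. Our examples also rest on a fact that goes back to \cite{DFMS,HV}: the three-point functions of twisted sectors of a torus quotient are theta series.

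The construction needs many components of $D$ to meet at a point. We prove nothing about smooth divisors, double point degenerations, or absolute invariants, and we do not know whether the corresponding problems are decidable.

All varieties are complex, and $\bN$ contains $0$.

\subsection{Three-point functions of pairs}\label{sec:pairs}

Let $X$ be a smooth projective variety and let $D$ be a simple normal crossings divisor with components $D_a$, $a\in I$.

\begin{definition}
A \emph{contact datum} is a triple $\Gamma=(u_1,u_2,u_3)$ of vectors $u_\nu\in\bN^I$ such that, for each $\nu$, the divisors $D_a$ with $u_{\nu,a}>0$ have nonempty connected intersection. A class $\beta\in H_2(X,\bZ)$ is \emph{compatible} with $\Gamma$ if $D_a\cdot\beta=\sum_\nu u_{\nu,a}$ for all $a$. A map $f:(\bP^1;p_1,p_2,p_3)\to X$ is \emph{nondegenerate} with contact datum $\Gamma$ if its image is not contained in $D$ and $f^*D_a=\sum_\nu u_{\nu,a}\,p_\nu$ for all $a$.
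\end{definition}

For compatible $\beta$ we consider two compactifications of the space of nondegenerate maps:
\begin{itemize}
\item the space $\Log_\Gamma(\beta)$ of three-pointed genus zero stable logarithmic maps to $(X,D)$ with contact orders $\Gamma$ \cite{AC,GS};
\item the space $\Orb_\Gamma(\beta)$ of three-pointed genus zero twisted stable maps \cite{AGV} to the stack $X_N$ of $N$-th roots of all the $D_a$, with ages $u_{\nu,a}/N$ \cite{Cadman,TY}. Here $N$ is any multiple of $3$ that exceeds every $u_{\nu,a}$, and the marking gerbes are not trivialized.
\end{itemize}
Logarithmic maps to expansions give the same invariants as $\Log$ \cite{Ran}, so we do not treat them separately. For $K\in\{\Log,\Orb\}$ and $\gamma\in H^*(X,\bQ)$, the \emph{three-point function} is the sum over compatible classes
\[
\Phi^K_\Gamma(\gamma)=\sum_\beta q^\beta\int_{[K_\Gamma(\beta)]^{\vir}}\ev_2^*\gamma .
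\]

Call a map $Q:\bZ^m\to\bZ^r$ a \emph{diagonal quadratic system} if its coordinates have the form
\[
Q_j(x)=\sum_{i=1}^m\bigl(a_{ji}x_i+b_{ji}x_i^2\bigr),\qquad a_{ji},b_{ji}\in\bZ .
\]

\begin{theorem}\label{thm:pairs}
Let $Q$ be a diagonal quadratic system. There are a pair $(X,D)$ of dimension $4m+r$ with rational strata, a class $\gamma\in H^*(X,\bZ)$ and, for each $c\in\bZ^r$, a contact datum $\Gamma(c)$ and an injection $\beta_c:Q^{-1}(c)\to H_2(X,\bZ)$, with the following properties for $K\in\{\Log,\Orb\}$:
\begin{enumerate}
\item $K_{\Gamma(c)}(\beta)$ is empty unless $\beta$ is in the image of $\beta_c$;
\item every class in the image of $\beta_c$ is the class of a nondegenerate map;
\item $\displaystyle\Phi^K_{\Gamma(c)}(\gamma)=\sum_{x\in\bZ^m,\ Q(x)=c}q^{\beta_c(x)}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:ade}
There are a pair $(X,D)$ with rational strata, an ample class $h$, and a logarithmic three-point function whose specialization $q^\beta\mapsto q^{h\cdot\beta}$ satisfies no algebraic differential equation. In particular it is not holonomic, and it is not the expansion of a quasimodular form.
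\end{corollary}

\subsection{Tropical curves in degenerations}\label{sec:degs}

Assume that the intersections of components of $D$ are connected or empty, as they will be in our examples. Let $W$ be the fiber product over $X\times\bA^1$ of the blowups of $X\times\bA^1$ along the $D_a\times\{0\}$. Give $W$ the logarithmic structure of its special fiber $W_0$. Locally $W$ is smooth over a fiber product of semistable families of curves, so $W\to\bA^1$ is logarithmically smooth. The general fiber is $X$ with trivial logarithmic structure.

The dual complex of $W_0$ is the cubical complex
\[
\square=\Bigl\{y\in[0,1]^I:\bigcap_{y_a>0}D_a\neq\varnothing\Bigr\}.
\]
Its vertex $0$ corresponds to a copy of $X$, the \emph{main component}, which meets the rest of $W_0$ along $D$.

The decomposition formula \cite[Theorem~1.2]{ACGS} reads
\[
[\mathsf M(W_0,\beta)]^{\vir}=\sum_{(\tau,A)}\frac{m_\tau}{|\mathrm{Aut}(\tau,A)|}\,j_*[\mathsf M(W_0,\tau,A)]^{\vir}.
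\]
The left side is the specialization of the virtual class of the general fiber. On the right, $\tau$ is a rigid tropical curve in $\square$, the decoration $A$ distributes $\beta$ among its vertices, and $m_\tau$ is a positive integer. The space $\mathsf M(W_0,\tau,A)$ parameterizes stable logarithmic maps marked by $(\tau,A)$, and the finite map $j$ forgets the marking. We say that $\tau$ \emph{contributes} if for some $A$ the corresponding term is nonzero in rational homology.

\begin{definition}
Given a contact datum $\Gamma$, let $\tau(\Gamma)$ be the genus zero tropical curve, without legs, that has a central vertex at $0\in\square$ and three arms. The $\nu$-th arm is the path
\[
\lambda\longmapsto\bigl(\min(1,\lambda u_{\nu,a})\bigr)_{a\in I}.
\]
It has a vertex at each time $\lambda=1/u_{\nu,a}$ with $u_{\nu,a}>0$, and it ends at the last of these.
\end{definition}

At each vertex of an arm a new coordinate reaches $1$. This determines the edge lengths, so $\tau(\Gamma)$ is rigid.

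\begin{theorem}\label{thm:deg}
For the pair of Theorem~\ref{thm:pairs}, the tropical curve $\tau(\Gamma(c))$ contributes if $Q(x)=c$ has an integer solution. If there is no solution then $\mathsf M(W_0,\tau(\Gamma(c)),A)$ is empty for every $A$.
\end{theorem}

\section{Method of proof}\label{sec:method}

The logarithmic, orbifold and degenerate moduli spaces enter the argument mainly through a few numerical conditions on the underlying maps. We name these conditions first. We then state one lemma about the moduli spaces and one about the target, and deduce the results on pairs from them. The lemmas are proved in sections~\ref{sec:spaces} and~\ref{sec:target}, and degenerations are treated in section~\ref{sec:deg}.

\subsection{Admissible maps}

Let $C$ be a connected nodal curve of genus zero with markings $p_1,p_2,p_3$, and let $p$ be a point of a component $C'$. If $p$ is a node of $C$, the \emph{branch} of $C'$ at $p$ is the connected subcurve attached to $C'$ there. Otherwise it is $\{p\}$. Exactly one component, the \emph{central} one, has the three markings in three different branches. Contracting its branches gives a map of pointed curves $\kappa:C\to\bP^1$.

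\begin{definition}\label{def:adm}
A map $f:C\to X$ is \emph{$N$-admissible} for $\Gamma$ if, for every $a\in I$:
\begin{enumerate}[label=(\alph*)]
\item\label{adm:deg} $\deg f^*\cO(D_a)=\sum_\nu u_{\nu,a}$;
\item\label{adm:mark} $f(p_\nu)\in D_a$ whenever $u_{\nu,a}>0$;
\item\label{adm:ord} if $C'$ is a component with $f(C')\not\subset D_a$, and $T$ is its branch at $p$, then
\[
\ord_p\,(f|_{C'})^*D_a\equiv\sum_{p_\nu\in T}u_{\nu,a}-\deg f^*\cO(D_a)|_T\pmod N .
\]
\end{enumerate}
\end{definition}

The degree on $T$ is zero when $T$ is a point. From now on either $N=0$, so that the congruence is an equality, or $N$ is a multiple of $3$ exceeding every $u_{\nu,a}$.

\subsection{The two lemmas}

\begin{mainlemma}\label{lem:spaces}
Let $K=\Log_\Gamma(\beta)$ and $N=0$, or let $K=\Orb_\Gamma(\beta)$ and let $N$ be the order of the roots. Then:
\begin{enumerate}
\item\label{sp:adm} the map underlying any point of $K$ is stable and $N$-admissible;
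\item\label{sp:lift} a nondegenerate map of class $\beta$ underlies exactly one point of $K$, and this point has no nontrivial automorphisms;
\item\label{sp:unob} if $f$ is nondegenerate and $H^1(\bP^1,f^*T_X(-\log D))=0$, then near this point $K$ is smooth and its virtual class is its fundamental class.
\end{enumerate}
\end{mainlemma}

In section~\ref{sec:target} we construct from $Q$ a variety $Z$, line bundles $L_1,\dots,L_s$ on $Z$, and maps $g_x:(\bP^1;p_1,p_2,p_3)\to Z$ for $x\in\bZ^m$, whose homology classes are pairwise distinct. The target
\[
\pi:X\to Z
\]
is the fiber product of the projective completions of the $L_j$. Write $D_j^0,D_j^\infty\subset X$ for the divisors given by the zero and infinity sections, so that
\begin{equation}\label{eqn:sections}
\cO(D_j^0-D_j^\infty)\simeq\pi^*L_j .
\end{equation}
Let $X^\circ$ be the complement of these divisors. It is a $\Gm^s$-torsor over $Z$. The divisor $D$ consists of the $D^0_j$, the $D_j^\infty$, and the preimage of a divisor in $Z$.

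\begin{mainlemma}\label{lem:target}
Let $f:C\to X$ be $N$-admissible for $\Gamma(c)$. Then:
\begin{enumerate}
\item\label{tg:class} $\pi\circ f=g_x\circ\kappa$ for some $x$ with $Q(x)=c$;
\item\label{tg:unob} $H^1(C,f^*T_X(-\log D))=0$;
\item\label{tg:nondeg} if $f$ is stable and $f(p_2)\in X^\circ$, then $f$ is nondegenerate.
\end{enumerate}
Conversely,
\begin{enumerate}[resume]
\item\label{tg:exist} if $Q(x)=c$, then $f\mapsto f(p_2)$ is a bijection from the nondegenerate lifts of $g_x$ with contact datum $\Gamma(c)$ to the fiber of $X^\circ$ over $g_x(p_2)$.
\end{enumerate}
\end{mainlemma}

\subsection{Computation of the invariants}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
A class $\beta\in H_2(X,\bZ)$ is determined by $\pi_*\beta$ and the numbers $D_j^\infty\cdot\beta$. For a solution $x$, let $\beta_c(x)$ be the class of a nondegenerate lift of $g_x$. Such a lift exists by Lemma~\ref{lem:target}\,\ref{tg:exist}, and $\beta_c(x)$ is the only compatible class over the class of $g_x$. The map $\beta_c$ is injective because the $g_x$ have distinct classes. This proves (ii), and (i) follows from Lemmas~\ref{lem:spaces}\,\ref{sp:adm} and~\ref{lem:target}\,\ref{tg:class}.

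Now let $K=K_{\Gamma(c)}(\beta_c(x))$. All of its points lie over the same $g_x$, so $\ev_2$ carries $K$ set-theoretically into the fiber
\[
F=\pi^{-1}(g_x(p_2))\simeq(\bP^1)^s .
\]
Consider the open substack $K^\circ=\ev_2^{-1}(X^\circ)$. Its points are nondegenerate by Lemma~\ref{lem:target}\,\ref{tg:nondeg}. By Lemmas~\ref{lem:target}\,\ref{tg:unob} and~\ref{lem:spaces}\,\ref{sp:unob}, it is smooth and $[K]^{\vir}$ restricts to $[K^\circ]$. By Lemmas~\ref{lem:spaces}\,\ref{sp:lift} and~\ref{lem:target}\,\ref{tg:exist}, it has trivial stabilizers and maps bijectively onto $F\cap X^\circ$.

The virtual dimension is therefore $s$, and $\ev_{2*}[K]^{\vir}$ is a multiple of $[F]$. Restricting to $F\cap X^\circ$ shows that the multiple is $1$. The class $\gamma=\prod_j[D_j^0]$ has degree $1$ on $F$, which gives (iii).
\end{proof}

\subsection{Undecidability and transcendence}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
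By Lemma~\ref{lem:normal} there are a diagonal quadratic system $Q$ and integers $c_2,\dots,c_r$ such that $k\in R$ if and only if $Q(x)=(k,c_2,\dots,c_r)$ has a solution. Put $\Gamma_k=\Gamma(k,c_2,\dots,c_r)$ and $\tau_k=\tau(\Gamma_k)$, and apply Theorems~\ref{thm:pairs} and~\ref{thm:deg}. The definition in section~\ref{sec:pair-def} shows that $\Gamma_k$ is affine linear in $k\geq0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Take $R$ recursively enumerable but not recursive. The first assertion follows. For the second, section~\ref{sec:pair-def} gives a line bundle on $X$ whose degree on $\beta_c(x)$ is $9\sum x_i^2$. On effective classes its degree is at most a constant multiple of any ample degree. A computable bound on the least degree would thus reduce the question whether $k\in R$ to a finite search.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ade}]
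Take $Q=x_1^2-2x_2^2$ and $c=1$. By Lemma~\ref{lem:ample} there is an ample class $h$ with $h\cdot\beta_1(x)=a(x_1^2+x_2^2)+b$, where $a>0$ and $b$ are constants. The solutions are given by $x_1+x_2\sqrt2=\pm(3+2\sqrt2)^n$ for $n\in\bZ$. Hence the specialized series has infinitely many nonzero terms, and the ratios of its successive exponents tend to $(3+2\sqrt2)^2$.

By the gap theorem of Lipshitz and Rubel \cite{LR}, a power series with infinitely many nonzero terms, whose successive exponents have ratios bounded below by a constant greater than $1$, satisfies no algebraic differential equation.
\end{proof}

\section{Spaces of stable maps}\label{sec:spaces}

\subsection{Logarithmic maps}

We recall the balancing condition from \cite[Section~1.4]{GS}.

\begin{lemma}\label{lem:balance}
Let $f:C\to Y$ be a logarithmic map from a genus zero logarithmic curve over a logarithmic point. Let $\Delta\subset Y$ be an effective Cartier divisor defined by a global section of the characteristic monoid of $Y$. For each component $C'$ and point $p\in C'$ there is an integer $u(C',p)$, the outgoing slope of the tropicalization, with these properties:
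\begin{enumerate}
\item it is zero at unmarked smooth points, is the contact order at a marking, and takes opposite values on the two sides of a node;
\item $\deg f^*\cO(\Delta)|_{C'}=\sum_pu(C',p)$;
\item if $f(C')\not\subset\Delta$ then $\ord_p(f|_{C'})^*\Delta=u(C',p)$;
\item if $u(C',p)\neq0$ then $f(p)\in\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:spaces} for $\Log$]
The underlying map is stable by definition. Apply Lemma~\ref{lem:balance} to $\Delta=D_a$. Adding up (ii) over all components gives condition~\ref{adm:deg} of Definition~\ref{def:adm}, and (iv) gives condition~\ref{adm:mark}. Adding up (ii) over the components of the branch $T$ of $C'$ at $p$ gives
\[
\deg f^*\cO(D_a)|_T=\sum_{p_\nu\in T}u_{\nu,a}-u(C',p).
\]
Together with (iii), this is condition~\ref{adm:ord} with $N=0$.

A nondegenerate map is a logarithmic map for the divisorial logarithmic structures. Its basic monoid is zero, so this is its only basic enhancement. A three-pointed line has no automorphisms, which proves~\ref{sp:lift}.

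The obstruction theory relative to the stack of logarithmic curves has obstruction space $H^1(f^*T_X(-\log D))$ \cite[Section~5]{GS}. That stack is smooth where its logarithmic structure is trivial. This proves~\ref{sp:unob}.
\end{proof}

\subsection{Twisted maps}

\begin{proof}[Proof of Lemma~\ref{lem:spaces} for $\Orb$]
Let $\tilde f:\cC\to X_N$ be a twisted stable map and let $f:C\to X$ be its coarse map, which is stable. Condition~\ref{adm:deg} is the compatibility of $\beta$.

Let $\mathcal L$ be the pullback to $\cC$ of the $N$-th root of $\cO(D_a)$, with its tautological section. A section vanishes wherever the age of its line bundle is nonzero, which gives condition~\ref{adm:mark}.

On each component of $\cC$, the degree of $\mathcal L$ is congruent modulo $\bZ$ to the sum of its ages. The two ages at a node add up to an integer. Summing over a branch $T$ of $C'$ at $p$, we find that $N$ times the age at $p$ on $C'$ is congruent modulo $N$ to
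\[
\sum_{p_\nu\in T}u_{\nu,a}-\deg f^*\cO(D_a)|_T .
\]
If $f(C')\not\subset D_a$ then it is also congruent to $\ord_p(f|_{C'})^*D_a$. This gives condition~\ref{adm:ord}.

Let $f$ be nondegenerate. Representability and the prescribed ages determine the orders of the three stacky points. The universal property of root stacks then gives a lift of $f$, unique up to unique isomorphism because the image is not contained in $D$ \cite{Cadman}. This proves~\ref{sp:lift}.

The pullback of $T_X(-\log D)$ to $X_N$ is the logarithmic tangent bundle of $X_N$. It maps to $T_{X_N}$, isomorphically away from the boundary. For nondegenerate $f$ the induced map on $\cC$ is therefore injective with torsion cokernel. It follows that the obstruction space $H^1(\cC,\tilde f^*T_{X_N})$ is a quotient of $H^1(\bP^1,f^*T_X(-\log D))$. The stack of twisted curves is smooth, so~\ref{sp:unob} follows.
\end{proof}

\section{The target}\label{sec:target}

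\subsection{A rational surface}

Put $\zeta=e^{2\pi i/3}$ and $E=\bC/\bZ[\zeta]$. The group $G=\langle\zeta\rangle$ acts on $E$ with fixed points $0,\eta,-\eta$, where $\eta=1/(1-\zeta)$ has order $3$. We identify $E/G$, marked by the images of these points in this order, with $(\bP^1;p_1,p_2,p_3)$.

Let $G$ act diagonally on $E^2$. Let $\widetilde S$ be the blowup of $E^2$ at the nine fixed points, with exceptional divisor $\widetilde B$. The fixed locus of $G$ on $\widetilde S$ is $\widetilde B$, so $S=\widetilde S/G$ is a smooth projective surface. The quotient map $\sigma:\widetilde S\to S$ is a cyclic triple cover branched along a divisor $B$, with $\sigma^*B=3\widetilde B$. The components $B_e$ of $B$ are indexed by the fixed points $e\in E^2$. They are disjoint smooth rational curves with $B_e^2=-3$, and they are the curves contracted by $S\to E^2/G$.

\begin{lemma}\label{lem:surface}
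The surface $S$ has the following properties:
\begin{enumerate}
\item the degree of $B$ on every curve is divisible by $3$;
\item $S$ is rational;
\item $\sigma^*T_S(-\log B)\simeq\cO(-\widetilde B)^{\oplus2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\widetilde B\sim K_{\widetilde S}\sim\sigma^*K_S+2\widetilde B$, so $B$ is numerically equivalent to $-3K_S$. This gives (i), and shows that all plurigenera of $S$ vanish. There are no nonzero invariant holomorphic $1$-forms on $E^2$, so (ii) follows from Castelnuovo's criterion.

For (iii), note that $\sigma^*\Omega_S(\log B)=\Omega_{\widetilde S}(\log\widetilde B)$. In a chart $z_1=z$, $z_2=zw$ of the blowup, the forms
\[
z^{-1}dz_1=\frac{dz}z,\qquad z^{-1}dz_2=w\,\frac{dz}z+dw
\]
are a basis of this bundle. It is therefore the pullback of the trivial bundle $\Omega_{E^2}$, twisted by $\widetilde B$.
\end{proof}

For $\lambda,\mu\in\bZ[\zeta]$, the homomorphism $(z_1,z_2)\mapsto\lambda z_1+\mu z_2$ induces a morphism $S\to E^2/G\to E/G=\bP^1$. Let $H_{\lambda,\mu}$ be the pullback of $\cO(1)$. We write line bundles additively.

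For $x\in\bZ$, the embedding $z\mapsto(z,3xz)$ of $E$ in $E^2$ is equivariant. It lifts to $\widetilde S$ and descends to a map $g_x:\bP^1\to S$. Put
\[
e_1=(0,0),\qquad e_2=(\eta,0),\qquad e_3=(-\eta,0).
\]

\begin{lemma}\label{lem:gx}
We have $g_x^*B_{e_\nu}=p_\nu$, and $g_x$ misses the other components of $B$. Moreover,
\[
\deg g_x^*H_{\lambda,\mu}=|\lambda+3x\mu|^2
\qquad\text{and}\qquad
g_x^*T_S(-\log B)\simeq\cO(-1)^{\oplus2}.
\]
\end{lemma}

\begin{proof}
The embedded curve is smooth, and the fixed points on it are $e_1,e_2,e_3$. Its strict transform therefore meets $\widetilde B$ transversally in three points. The cover $E\to\bP^1$ has ramification index $3$ at these points and $\sigma^*B=3\widetilde B$, which gives the first claim.

The degree of $g_x^*H_{\lambda,\mu}$ is the degree of the endomorphism $\lambda+3x\mu$ of $E$.

Finally, $g_x^*T_S(-\log B)$ is a sum of two line bundles. By Lemma~\ref{lem:surface}\,(iii), its pullback along the triple cover $E\to\bP^1$ is semistable of slope $-3$. Both summands therefore have degree $-1$.
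\end{proof}

The next lemma characterizes the curves $g_x$ by linear conditions on their classes, even among degenerate maps. It is the main step of the proof.

\begin{lemma}\label{lem:key}
Let $g:C\to S$ be a map from a three-pointed connected nodal curve of genus zero. Suppose that:
\begin{enumerate}
\item $\deg g^*\cO(B)=3$ and $g(p_\nu)\in B_{e_\nu}$ for $\nu=1,2,3$;
\item for every component $C'$ with $g(C')\not\subset B$ and every $p\in C'$, the order of $(g|_{C'})^*B$ at $p$ is congruent modulo $3$ to the number of markings in the branch at $p$;
\item $\deg g^*H_{1,0}=1$ and $\deg g^*(H_{-\zeta,1}-H_{-\zeta^2,1})=0$.
\end{enumerate}
Then $g=g_x\circ\kappa$ for some $x\in\bZ$.
\end{lemma}

\begin{proof}
By (iii), some component $C'$ has nonconstant image in $E^2/G$. Let $C'$ be any such component. It is not mapped into $B$. Let $\widetilde C$ be the normalization of $C'\times_S\widetilde S$. This is a $G$-cover of $C'$, branched exactly where the order of $g^*B$ is not divisible by $3$. By (ii), the branch of $C'$ at such a point contains one or two markings.

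The equivariant map $\widetilde C\to E^2$ is nonconstant on every component, so no component of $\widetilde C$ is rational. By the Riemann--Hurwitz formula, the cover is ramified over at least three points. There are only three markings. Hence the cover is ramified over exactly three points, $C'$ is the central component, and $\widetilde C$ is a connected curve of genus one. In particular, every noncentral component of $C$ is contracted in $E^2/G$.

Take the point over $\kappa(p_1)$ as the origin of $\widetilde C$. Then $\widetilde C$ is an elliptic curve with an automorphism of order $3$, so we may identify it with $E$. Its map to $E^2$ takes the form
\[
z\longmapsto e+(v_0z,v_1z),\qquad (v_0,v_1)\in\bZ[\zeta]^2\smallsetminus\{0\},
\]
where $e$ is a fixed point. Equivariance shows that $G$ acts on $\widetilde C=E$ in the standard way. The bundles $H_{\lambda,\mu}$ come from $E^2/G$, so only $C'$ contributes to their degrees, and
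\[
\deg g^*H_{\lambda,\mu}=|\lambda v_0+\mu v_1|^2 .
\]
By (iii), $v_0$ is a unit. We change the identification of $\widetilde C$ with $E$ so that $v_0=1$. The second condition in (iii) then reads $|v_1-\zeta|=|v_1-\zeta^2|$. Thus $v_1$ is real, and so $v_1\in\bZ$.

The map $E\to E^2$ is now an embedding that passes through exactly three fixed points. As in Lemma~\ref{lem:gx}, the degree of $B$ on $C'$ is $3$. Each remaining component is either contracted by $g$ or mapped onto a component of $B$, and in the second case $B$ has negative degree on it. By (i), the second case does not occur. Hence $g$ factors through $\kappa$.

The conditions $g(p_1)\in B_{e_1}$ and $g(p_2)\in B_{e_2}$ now show that $e=0$, that the point of $E$ over $\kappa(p_2)$ is $\eta$, and that $v_1\eta=0$. The remaining fixed point $-\eta$ lies over $\kappa(p_3)$. Therefore $v_1=3x$ for some integer $x$, and $g=g_x\circ\kappa$.
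\end{proof}

\subsection{The pair and its contact data}\label{sec:pair-def}

Let $Z=S^m$. A superscript $(i)$ denotes pullback from the $i$-th factor. For $x\in\bZ^m$, put $g_x=(g_{x_1},\dots,g_{x_m}):\bP^1\to Z$.

Set $M=H_{1,1}-H_{1,0}-H_{0,1}$. By Lemma~\ref{lem:gx},
\[
\deg g_x^*M^{(i)}=6x_i,\qquad \deg g_x^*H_{0,1}^{(i)}=9x_i^2 .
\]
In particular, the $g_x$ have pairwise distinct homology classes.

Put $s=2m+r$. We define line bundles $L_1,\dots,L_s$ on $Z$ and, for $c\in\bZ^r$, integers $n_1,\dots,n_s$:
\begin{align*}
L_i&=H_{1,0}^{(i)},& n_i&=1&&(1\leq i\leq m),\\
L_{m+i}&=H_{-\zeta,1}^{(i)}-H_{-\zeta^2,1}^{(i)},& n_{m+i}&=0&&(1\leq i\leq m),\\
L_{2m+j}&=\textstyle\sum_i\bigl(3a_{ji}M^{(i)}+2b_{ji}H_{0,1}^{(i)}\bigr),& n_{2m+j}&=18c_j&&(1\leq j\leq r).
\end{align*}
For every $x$ we have $\deg g_x^*L_j=n_j$ when $j\leq2m$, and $\deg g_x^*L_{2m+j}=18Q_j(x)$. Thus
\begin{equation}\label{eqn:degrees}
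Q(x)=c\quad\Longleftrightarrow\quad \deg g_x^*L_j=n_j\ \text{ for all } 1\leq j\leq s .
\end{equation}

Let $\pi:X\to Z$ be as in section~\ref{sec:method}, and let
\[
D=\sum_{i=1}^m\pi^*B^{(i)}+\sum_{j=1}^s\bigl(D_j^0+D_j^\infty\bigr).
\]
This divisor has simple normal crossings, and $\dim X=2m+s=4m+r$. Every nonempty intersection of components of $D$ is a fiber product of $\bP^1$-bundles over a product of copies of $S$ and $\bP^1$. It is therefore connected and rational, and so is $X$. The pair does not depend on $c$.

The contact datum $\Gamma(c)$ is defined as follows:
\begin{itemize}
\item $p_\nu$ has contact order $1$ with $\pi^*B_{e_\nu}^{(i)}$, for all $\nu$ and $i$;
\item $p_1$ has contact order $\max(n_j,0)$ with $D_j^0$ and $\max(-n_j,0)$ with $D_j^\infty$;
\item all other contact orders are zero.
\end{itemize}

\begin{lemma}\label{lem:ample}
There is an ample class $h$ on $X$ such that $h\cdot\beta_c(x)=a\sum x_i^2+b$, where $a>0$ and $b$ do not depend on $x$.
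\end{lemma}

\begin{proof}
The map $E^2/G\to\bP^1\times\bP^1$ is finite, and $-B$ is ample over $E^2/G$. Hence $h_S=d(H_{1,0}+H_{0,1})-B$ is ample on $S$ for $d\gg0$. Its degree on $g_{x_i}$ is $d(1+9x_i^2)-3$. Take $h=\sum_jD_j^\infty+d'\,\pi^*\sum_ih_S^{(i)}$ with $d'\gg0$. The numbers $D_j^\infty\cdot\beta_c(x)$ depend only on $c$.
\end{proof}

\subsection{Admissible maps to the pair}

\begin{proof}[Proof of Lemma~\ref{lem:target}\,\ref{tg:class}]
By \eqref{eqn:sections} and condition~\ref{adm:deg} of Definition~\ref{def:adm}, the degree of $f^*\pi^*L_j$ is $n_j$.

Let $g$ be the $i$-th coordinate of $\pi\circ f$. We check the hypotheses of Lemma~\ref{lem:key}. Hypothesis (i) follows from conditions~\ref{adm:deg} and~\ref{adm:mark}. For hypothesis (ii), add up condition~\ref{adm:ord} over the nine components of $\pi^*B^{(i)}$ and reduce modulo $3$. This is possible because $3$ divides $N$, and the degree term disappears by Lemma~\ref{lem:surface}\,(i). Hypothesis (iii) says that the degrees of $L_i$ and $L_{m+i}$ are $n_i$ and $n_{m+i}$.

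Applying the lemma for each $i$ gives $\pi\circ f=g_x\circ\kappa$ for some $x\in\bZ^m$. By \eqref{eqn:degrees}, $Q(x)=c$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:target}\,\ref{tg:unob}]
There is an exact sequence of vector bundles
\[
0\to\cO_X^{\oplus s}\to T_X(-\log D)\to\bigoplus_{i=1}^m\pi^*T_S(-\log B)^{(i)}\to0 .
\]
By part~\ref{tg:class} and Lemma~\ref{lem:gx}, the last term pulls back to $\kappa^*\cO(-1)^{\oplus2m}$. Since $R\kappa_*\cO_C=\cO_{\bP^1}$, both $\cO_C$ and $\kappa^*\cO(-1)$ have vanishing $H^1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:target}\,\ref{tg:nondeg}]
Let $C'$ be the central component. By part~\ref{tg:class}, each of its branches $T$ maps into a fiber of $\pi$.

Fix $j$. Exchanging the roles of $0$ and $\infty$ if necessary, assume that $n_j\geq0$. Then $D_j^0$ has degree $n_j$ on $C$, and $D_j^\infty$ has degree $0$. On a branch $T$ the two divisors have the same degree $d_T\geq0$, namely the degree of the map from $T$ to the $j$-th factor of the fiber.

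Suppose that $f(C')\subset D_j^\infty$. Then $f(C')$ misses $D_j^0$, so $\sum_Td_T=n_j$. Let $T_2$ be the branch containing $p_2$. Condition~\ref{adm:ord} for $D^0_j$ gives $d_{T_2}\equiv0\pmod N$. Since $N=0$ or $N>n_j$, we get $d_{T_2}=0$. The $j$-th fiber coordinate is then constant on $T_2$, so $f(p_2)\in D_j^\infty$. This contradicts $f(p_2)\in X^\circ$.

Therefore $f(C')\not\subset D_j^\infty$, and $D_j^\infty$ has nonnegative degree on $C'$. Its total degree is $0$, so every $d_T$ vanishes. This holds for all $j$, so $f$ contracts every branch. A branch has at most one marking, and stability forces $C=C'$.

The image of $f$ is not contained in $D$, by part~\ref{tg:class} and because $f(p_2)\in X^\circ$. Lemma~\ref{lem:gx} gives the required pullbacks of the components of $\pi^*B^{(i)}$. With $j$ as above, $f^*D_j^\infty$ is effective of degree $0$, hence zero. The divisor $f^*D_j^0$ is effective of degree $n_j$, and its order at $p_1$ is congruent to $n_j$ modulo $N$. So it equals $n_jp_1$.
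\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:target}\,\ref{tg:exist}]
By Lemma~\ref{lem:gx}, a nondegenerate lift of $g_x$ is a choice, for each $j$, of a rational section of $g_x^*L_j$ with divisor $n_jp_1$. Such a section exists by \eqref{eqn:degrees}. It is unique up to a nonzero scalar, and the scalar is determined by the value at $p_2$.
\end{proof}

\section{The degeneration}\label{sec:deg}

We now prove Theorem~\ref{thm:deg}. Write $\tau=\tau(\Gamma(c))$, let $t$ be the coordinate on $\bA^1$, and let $\rho:W\to X$ be the projection.

From the $a$-th blowup we pull back two Cartier divisors to $W$: the exceptional divisor $\Delta_a$, and the strict transform $D'_a$ of $D_a\times\bA^1$. The divisor $\Delta_a$ is defined by the section of the characteristic monoid that corresponds to the coordinate $y_a$ on $\square$. It restricts to $D_a$ on the main component. The divisor $D_a'=\rho^*D_a-\Delta_a$ misses the main component and is nef over $X\times\bA^1$.

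If the $D_a'$ are added to the logarithmic structure, then $W$ becomes a logarithmic modification of $(X,D)\times\bA^1$. Hence there is an exact sequence
\begin{equation}\label{eqn:tangent}
0\to\rho^*T_X(-\log D)\to T^{\log}_{W/\bA^1}\to\bigoplus_{a\in I}\cO_{D'_a}(D'_a)\to0 .
\end{equation}

\subsection{From marked maps to solutions}

Let $f:C\to W_0$ be a stable logarithmic map marked by $(\tau,A)$. The central vertex of $\tau$ determines a connected subcurve $C_0$ that maps to the main component. We mark $C_0$ at the three nodes that correspond to the first edges of the arms.

\begin{lemma}\label{lem:central}
The map $f|_{C_0}:C_0\to X$ is $0$-admissible for $\Gamma(c)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:balance} to $\Delta_a$. By the definition of $\tau$, the slope leaving $C_0$ at its $\nu$-th marking is $u_{\nu,a}$. The summations in the proof of Lemma~\ref{lem:spaces} for $\Log$ now apply to $C_0$ without change.
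\end{proof}

By Lemma~\ref{lem:target}\,\ref{tg:class}, the equation $Q(x)=c$ has a solution whenever some $\mathsf M(W_0,\tau,A)$ is nonempty. This is the second assertion of Theorem~\ref{thm:deg}.

\subsection{From solutions to nonzero classes}

\begin{lemma}\label{lem:limit}
Suppose that $Q(x)=c$ has a solution. Then $\mathsf M(W_0,\tau,A)$ is nonempty for a decoration $A$ in which the classes of all noncentral vertices are killed by $\rho_*$.
\end{lemma}

\begin{proof}
Choose a nondegenerate map $f:\bP^1\to X$ with contact datum $\Gamma(c)$. Make the base change $t=w^\ell$, where $\ell$ is a common multiple of the nonzero $u_{\nu,a}$.

Let $z_\nu$ be a local coordinate at $p_\nu$. Let $\cC$ be the blowup of $\bP^1\times\bA^1$ along the ideals $(z_\nu,w^{\ell/u_{\nu,a}})$, for all $\nu,a$ with $u_{\nu,a}>0$. It is a family of nodal curves, and its special fiber is $\bP^1$ with a chain of rational curves attached at each $p_\nu$. The ideals $(z_\nu^{u_{\nu,a}},w^\ell)$ are invertible on $\cC$, so $(f,w^\ell)$ lifts to a map $\cC\to W$. This map is logarithmic for the divisorial structures of the special fibers.

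Consider the component of the $\nu$-th chain on which $z_\nu/w^{\ell/u}$ is a coordinate, where $u$ is one of the nonzero $u_{\nu,a}$. Along it,
\[
\frac{\ord\Delta_a}{\ord t}=\min\Bigl(1,\frac{u_{\nu,a}}u\Bigr)\qquad\text{for all }a .
\]
Thus the special fiber has tropicalization $\tau$. The function $z_\nu^u/t$ is nonconstant on this component, so the component is not contracted in $W$, and the map is stable. All three chains are contracted in $X$.
\end{proof}

\begin{lemma}\label{lem:deg-unob}
For a decoration $A$ as in Lemma~\ref{lem:limit}, every point $f:C\to W_0$ of $\mathsf M(W_0,\tau,A)$ satisfies $H^1(C,f^*T^{\log}_{W/\bA^1})=0$.
\end{lemma}

\begin{proof}
Since $X$ is projective, the hypothesis on $A$ implies that $\rho\circ f$ contracts every component outside $C_0$. These components form trees of rational curves. By Lemmas~\ref{lem:central} and~\ref{lem:target}\,\ref{tg:unob},
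\[
H^1\bigl(C,f^*\rho^*T_X(-\log D)\bigr)=H^1\bigl(C_0,f^*T_X(-\log D)\bigr)=0 .
\]

The line bundle $f^*\cO(D'_a)$ is trivial on $C_0$ and has nonnegative degree on every other component. As $C$ has genus zero, $H^1(C,f^*\cO(D'_a))=0$. The derived pullback of $\cO_{D_a'}(D_a')$ is the complex $[\cO_C\to f^*\cO(D_a')]$ in degrees $-1$ and $0$. Its first hypercohomology lies between $H^1(C,f^*\cO(D'_a))$ and $H^2(C,\cO_C)$, so it vanishes too. The lemma follows by taking the derived pullback of \eqref{eqn:tangent}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deg}]
It remains to show that $\tau$ contributes when there is a solution. Take $A$ as in Lemma~\ref{lem:limit}.

The virtual class of $\mathsf M(W_0,\tau,A)$ is the virtual pullback of the fundamental class of a pure-dimensional stack of marked maps to the Artin fan, with obstruction spaces $H^1(C,f^*T^{\log}_{W/\bA^1})$ \cite{ACGS}. These spaces vanish by Lemma~\ref{lem:deg-unob}, so the virtual pullback is a smooth pullback. The moduli space is nonempty, and its virtual class is therefore a nonzero effective cycle.

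The map $j$ is finite, and so is the map from $\mathsf M(W_0,\beta)$ to the space of ordinary stable maps \cite{AC,ACMW}. The latter has a projective coarse moduli space. An ample class on it has positive degree on $j_*[\mathsf M(W_0,\tau,A)]^{\vir}$, which is thus nonzero in rational homology.
\end{proof}

\appendix

\section{Diophantine equations}

\begin{applemma}\label{lem:normal}
Let $R\subset\bN$ be recursively enumerable. There are a diagonal quadratic system $Q:\bZ^m\to\bZ^r$ and integers $c_2,\dots,c_r$ such that, for $k\in\bN$, the equation $Q(x)=(k,c_2,\dots,c_r)$ has a solution if and only if $k\in R$.
\end{applemma}

\begin{proof}
By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat}, there is a polynomial $P$ with integer coefficients such that $k\in\bN$ lies in $R$ exactly when $P(k,y)=0$ has a solution $y$ in integers.

The rest is the standard reduction to quadratic equations. Introduce an unknown $x_1$ for $k$, one for each coordinate of $y$, and one for each constant and each intermediate result in an evaluation of $P$. The equation $P(k,y)=0$ is then equivalent to $x_1=k$ together with finitely many equations of the forms
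\[
x_\alpha=\text{constant},\qquad x_\alpha+x_\beta-x_\gamma=0,\qquad x_\alpha x_\beta=x_\gamma .
\]
For each equation of the last form, introduce a further unknown $x_\delta$ and replace the equation by
\[
x_\delta-x_\alpha-x_\beta=0,\qquad x_\delta^2-x_\alpha^2-x_\beta^2-2x_\gamma=0 .
\]
The left sides of the resulting equations form a diagonal quadratic system.
\end{proof}

\section{Notation index}

\noindent
\begin{tabular}{@{}lp{0.74\textwidth}@{}}
$\Gamma=(u_1,u_2,u_3)$ & a contact datum\\
$\Log$, $\Orb$ & spaces of logarithmic and of twisted stable maps\\
$\Phi^K_\Gamma(\gamma)$ & a three-point function\\
$Q$ & a diagonal quadratic system\\
$\kappa$ & the contraction onto the central component\\
$S$, $B$ & the resolution of $E^2/G$ and its exceptional divisor\\
$g_x$ & the rational curve in $S$, or in $Z=S^m$, attached to $x$\\
$X^\circ\subset X$ & a torus bundle over $Z$ and its compactification\\
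$W$, $\square$ & the degeneration of $X$ and its dual complex\\
$\tau(\Gamma)$ & the rigid tropical curve attached to $\Gamma$
\end{tabular}

\begin{thebibliography}{ACMW}

\bibitem[AC]{AC} D.~Abramovich and Q.~Chen, \emph{Stable logarithmic maps to Deligne--Faltings pairs II}, Asian J. Math. \textbf{18} (2014).

\bibitem[ACGS]{ACGS} D.~Abramovich, Q.~Chen, M.~Gross and B.~Siebert, \emph{Decomposition of degenerate Gromov--Witten invariants}, Compos. Math. \textbf{156} (2020).

\bibitem[ACMW]{ACMW} D.~Abramovich, Q.~Chen, S.~Marcus and J.~Wise, \emph{Boundedness of the space of stable logarithmic maps}, J. Eur. Math. Soc. \textbf{19} (2017).

\bibitem[AF]{AF} D.~Abramovich and B.~Fantechi, \emph{Orbifold techniques in degeneration formulas}, Ann. Sc. Norm. Super. Pisa Cl. Sci. \textbf{16} (2016).

\bibitem[AGV]{AGV} D.~Abramovich, T.~Graber and A.~Vistoli, \emph{Gromov--Witten theory of Deligne--Mumford stacks}, Amer. J. Math. \textbf{130} (2008).

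\bibitem[AMW]{AMW} D.~Abramovich, S.~Marcus and J.~Wise, \emph{Comparison theorems for Gromov--Witten invariants of smooth pairs and of degenerations}, Ann. Inst. Fourier \textbf{64} (2014).

\bibitem[Cad]{Cadman} C.~Cadman, \emph{Using stacks to impose tangency conditions on curves}, Amer. J. Math. \textbf{129} (2007).

\bibitem[Che]{Chen} Q.~Chen, \emph{Stable logarithmic maps to Deligne--Faltings pairs I}, Ann. of Math. \textbf{180} (2014).

\bibitem[Den]{Denef} J.~Denef, \emph{The Diophantine problem for polynomial rings and fields of rational functions}, Trans. Amer. Math. Soc. \textbf{242} (1978).

\bibitem[DFMS]{DFMS} L.~Dixon, D.~Friedan, E.~Martinec and S.~Shenker, \emph{The conformal field theory of orbifolds}, Nuclear Phys. B \textbf{282} (1987).

\bibitem[GS]{GS} M.~Gross and B.~Siebert, \emph{Logarithmic Gromov--Witten invariants}, J. Amer. Math. Soc. \textbf{26} (2013).

\bibitem[HV]{HV} S.~Hamidi and C.~Vafa, \emph{Interactions on orbifolds}, Nuclear Phys. B \textbf{279} (1987).

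\bibitem[KBC]{KBC} A.~Kanel-Belov and A.~Chilikov, \emph{On the algorithmic undecidability of the embeddability problem for algebraic varieties over a field of characteristic zero}, Math. Notes \textbf{106} (2019).

\bibitem[Kim]{Kim} B.~Kim, \emph{Logarithmic stable maps}, Adv. Stud. Pure Math. \textbf{59} (2010).

\bibitem[Kol]{Kollar} J.~Koll\'ar, \emph{Pell surfaces}, Acta Math. Hungar. \textbf{160} (2020).

\bibitem[Li1]{Li1} J.~Li, \emph{Stable morphisms to singular schemes and relative stable morphisms}, J. Differential Geom. \textbf{57} (2001).

\bibitem[Li2]{Li2} J.~Li, \emph{A degeneration formula of GW-invariants}, J. Differential Geom. \textbf{60} (2002).

\bibitem[LR]{LR} L.~Lipshitz and L.~A. Rubel, \emph{A gap theorem for power series solutions of algebraic differential equations}, Amer. J. Math. \textbf{108} (1986).

\bibitem[Mat]{Mat} Yu.~Matiyasevich, \emph{Hilbert's tenth problem}, MIT Press, 1993.

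\bibitem[MR1]{MR1} D.~Maulik and D.~Ranganathan, \emph{Logarithmic enumerative geometry for curves and sheaves}, arXiv:2311.14150.

\bibitem[MR2]{MR2} D.~Maulik and D.~Ranganathan, \emph{Gromov--Witten theory, degenerations, and the tautological ring}, arXiv:2510.04779.

\bibitem[NS]{NS} T.~Nishinou and B.~Siebert, \emph{Toric degenerations of toric varieties and tropical curves}, Duke Math. J. \textbf{135} (2006).

\bibitem[PRX]{PRX} I.~Pak, C.~Robichaux and W.~Xu, \emph{On vanishing of Gromov--Witten invariants}, arXiv:2508.15715.

\bibitem[Poo]{Poonen} B.~Poonen, \emph{Undecidable problems: a sampler}, arXiv:1204.0299.

\bibitem[Ran]{Ran} D.~Ranganathan, \emph{Logarithmic Gromov--Witten theory with expansions}, Algebr. Geom. \textbf{9} (2022).

\bibitem[TY]{TY} H.-H. Tseng and F.~You, \emph{A Gromov--Witten theory for simple normal-crossing pairs without log geometry}, Comm. Math. Phys. \textbf{401} (2023).

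\end{thebibliography}
\end{document}
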